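\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\dcm}{d_{\rm CM}}
\newcommand{\pt}{/\!/}
\newcommand{\Cyl}{{\rm Cyl}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Rademacher's theorem on path spaces]{Rademacher's theorem and the
intrinsic distance on Riemannian path spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a point $x_0$ of a closed connected Riemannian manifold $M$, and write
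$\mu$ for the law of Brownian motion started at $x_0$ and run for unit time.
The calculus of $\mu$ uses the vector fields $v$ along a path which vanish at
time $0$ and for which
\begin{equation}\label{norm}
\|v\|^2=\int_0^1\Big|\frac{Dv_t}{\partial t}\Big|^2dt
\end{equation}
is finite, the covariant derivative being that of Levi-Civita. Thus
$v_t=\pt_th(t)$, where $\pt_t$ is parallel translation and $h$ is a finite
energy path in $T_{x_0}M$. Differentiation in these directions, on the space
$\Cyl$ of smooth cylindrical functions, is closable in $L^2(\mu)$ by Driver's
integration by parts formula \cite{Driver92}. We write $d$ for the closure and
$\D^{2,1}$ for its domain. The Dirichlet form $\frac12\int\|dF\|^2d\mu$ is that
of the Ornstein--Uhlenbeck process of Driver and R\"ockner \cite{DR}.

\bigskip

There are now two ways of measuring distance. One is geometric: minimise the
length, for the norm (\ref{norm}), of curves in path space. The other is
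analytic: ask how far apart the values of $F$ can be if $\|dF\|\le1$ almost
surely. Hino and Ram\'\i rez \cite{HR} proved, for general conservative local
Dirichlet forms, that the second governs the short time behaviour of the
diffusion. Whether it agrees with the first has to be decided in each example.
Our purpose is to prove that it does on the path space of every closed
manifold.

\bigskip

For flat Wiener space this follows from the Rademacher theorem of Enchev and
Stroock \cite{ES}: the functions with $\|dF\|\le1$ are those having a version
which is $1$-Lipschitz for the Cameron--Martin norm. For Varadhan's formula
there see \cite{Fang94}, \cite{AK}, and for Talagrand's inequality \cite{FU}.
Path and loop groups, with their invariant metrics, were treated by Aida and
Zhang \cite{AZ}, Hino and Ram\'\i rez \cite{HR}, and Fang and Shao \cite{FS}.
Dello Schiavo and Suzuki \cite{DSS} discuss the general problem and list the
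known examples. They call the two halves of the Enchev--Stroock theorem the
Rademacher and the Sobolev-to-Lipschitz properties. A Talagrand inequality for
paths in step two Carnot groups, with a cost defined by translation of rough
paths, is in \cite{FKLLR}. In all these path spaces the admissible directions
come from a group of translations. On curved manifolds Talagrand inequalities
are known for distances defined by duality with cylindrical functions
\cite{Wang04} and for the uniform distance \cite{FWW}. We know of no
identification of the analytic distance with the length distance of
(\ref{norm}) on any manifold which is not flat.

\bigskip

With curvature there is no such group. The admissible directions are not
closed under brackets \cite{CM}, \cite{Driver99}, and moving along them rotates
the increments of the path. Moreover a curve joining two Brownian paths will
usually anticipate both of them. Its intermediate points can then have laws
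singular to $\mu$, and at such points an almost sure bound on $dF$ says
nothing. So $F$ must be smoothed, with no loss in the Lipschitz constant.
However, smoothing on a time scale $\tau$ alters parallel translation by about
$\tau$ in each time step. This is an error of order one in the norm
(\ref{norm}), however small $\tau$ is.

\bigskip

We smooth by letting a second Brownian path pursue the given one
(\S\ref{s-kernel}). The error is then the holonomy of the thin strip between
the two paths. Over blocks of $L$ steps it averages out, by the ergodic theorem
for a flat Gaussian model. The averaging survives anticipating deformations,
because within one block a deformation only rotates the model
(\S\ref{s-model}). What is left inside the blocks is removed by integration by
parts. The price is a martingale term which is large but bounded independently
of $\tau$, and this disappears when we smooth $e^{\theta F}$, with $\theta$
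large, instead of $F$ (\S\ref{s-proof}). The result is Theorem \ref{main}.
Varadhan's formula for arbitrary Borel sets and Talagrand's inequality, both
with the geometric distance, are Corollaries \ref{varadhan} and
\ref{talagrand}.

\section{The Cameron--Martin distance}\label{s-distance}

{\bf A.} Regard $M$ as isometrically embedded in $\R^m$. Let $\Pi(q)$ be the
orthogonal projection onto $T_qM$, extended to a smooth compactly supported
symmetric matrix function on $\R^m$. Put $\Gamma(q)(u)=[D\Pi(q)u,\Pi(q)]$, a
skew matrix. Along a curve $c$ in $M$ the solution of
\begin{equation}\label{transport}
O'_s=\Gamma(c_s)(c'_s)\,O_s,\qquad O_0={\rm Id},
\end{equation}
is orthogonal, satisfies $O_s\Pi(c_0)=\Pi(c_s)O_s$, and is parallel translation
on tangent vectors. We realise $\mu$ as the law of $x=\I(B)$, where
$$dx_t=\Pi(x_t)\circ dB_t$$
and $B$ is a Brownian motion on $\R^m$. The use of this gradient system, and of
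the rotations (\ref{transport}) on its tangential and normal noise together, is
as in \cite{EY}, \cite{ELL}, \cite{EL}.

\bigskip

A distance between individual paths needs parallel translation along each of
them, so we use rough paths. Fix $\alpha\in(\frac13,\frac12)$. The two levels
of a rough path $X$ are written $X_{t,t'}$ and $X^{(2)}_{t,t'}$. For an
interval $J$, let $\|X\|_J$ be the least $\Lambda$ such that they are bounded on
$J$ by $\Lambda|t'-t|^\alpha$ and $\Lambda^2|t'-t|^{2\alpha}$. Let $d_\alpha$
be the usual inhomogeneous $\alpha$-H\"older distance. We need the following
standard facts \cite{Lyons}, \cite[Chapters 4, 8, 9]{FH}.

Consider $dY=f(Y)dX$ in Hilbert spaces, where $f$ and its derivatives are
bounded and $X$ is geometric, with $\|X\|_J\le\Lambda$ and $|J|\le1$. The
solution is a geometric rough path with $\|Y\|_J=O(1)$. It is a Lipschitz
function of such $X$, and
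\begin{equation}\label{euler}
\begin{split}
Y_{t,t'}&=f(Y_t)X_{t,t'}+(Df\,f)(Y_t)X^{(2)}_{t,t'}+O(|t'-t|^{3\alpha}),\\
Y^{(2)}_{t,t'}&=f(Y_t)^{\otimes2}X^{(2)}_{t,t'}+O(|t'-t|^{3\alpha}).
\end{split}
\end{equation}
All the constants depend only on $f$, $\alpha$ and $\Lambda$. A finite energy
path whose variation over each $[t,t']$ is at most $\Lambda|t'-t|^\alpha$ can
be adjoined to $X$, using Stieltjes cross integrals, and the pair has norm
$O(\Lambda)$. For semimartingale drivers with their Stratonovich lifts, $Y$ is
the Stratonovich solution with its Stratonovich lift.

Let $\PP$ be the $d_\alpha$-closure of the finite energy paths in $M$ from
$x_0$. It is a Polish space on which parallel translation is defined and
continuous. The lift of $\I(B)$ lies in $\PP$ and is almost surely a function
of the underlying path. We may therefore view $\mu$ as a measure on $\PP$
without changing $L^2(\mu)$ or $\D^{2,1}$.

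\bigskip

{\bf B.} Put $E=H^1([0,1];\R^m)$. By a \underline{surface} we mean a map
$(s,t)\mapsto\sigma^s_t$ of $[0,1]^2$ into $M$, with $\sigma^s_0=x_0$, such
that $t\mapsto\sigma^\cdot_t$ has finite energy in $E$. Set
$$\ell(\sigma)^2=\int_0^1\|\partial_s\sigma^s\|^2\,ds .$$
The infimum $d_0(\gamma,\gamma')$ of $\ell(\sigma)$ over surfaces with
$\sigma^0=\gamma$ and $\sigma^1=\gamma'$ is the Riemannian distance of
(\ref{norm}) on the Hilbert manifold of finite energy paths. The
\underline{Cameron--Martin distance} is its lower semicontinuous envelope on
$\PP\times\PP$:
$$\dcm(x,x')=\inf\Big\{\liminf_{i\to\infty}d_0(\gamma_i,\gamma_i')\ :\
\gamma_i\to x,\ \gamma_i'\to x'\ \hbox{in }\PP\Big\}\in[0,\infty].$$

The next proposition shows that curves of finite length can be run from every
point of $\PP$, with no adaptedness condition. Driver's flows were treated by
rough path methods in \cite{LQ}.

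\begin{proposition}\label{surfaces}
Let $\gamma$ have finite energy and let $g\in L^2([0,1]^2;\R^m)$. There is a
unique surface with $\sigma^0=\gamma$ and
$\frac{D}{\partial t}\partial_s\sigma=\Pi(\sigma)g$. Write
$\Phi_g\gamma=\sigma^1$, and let $O^s_t$ solve (\ref{transport}) along
$s\mapsto\sigma^s_t$. The following hold, with constants depending only on $M$,
$\alpha$ and bounds for the norms of the rough paths and of the controls.

(a) $d_\alpha(\Phi_g\gamma,\Phi_{g'}\gamma')\le
{\rm const}\,(d_\alpha(\gamma,\gamma')+\|g-g'\|_{L^2})$. Hence $\Phi_g$ extends
to $\PP$, and $\dcm(x,\Phi_gx)\le\|g\|_{L^2}$.

(b) For each $s$, $\|\sigma^s\|_{[0,1]}\le{\rm const}$,
$|O^s_{t'}-O^s_t|\le{\rm const}\,|t'-t|^\alpha$, and
\begin{multline*}
|\sigma^s_{t,t'}-O^s_t\gamma_{t,t'}|
+|t'-t|^{-\alpha}\big|(\sigma^s)^{(2)}_{t,t'}
-(O^s_t)^{\otimes2}\gamma^{(2)}_{t,t'}\big|\\
\le{\rm const}\Big(|t'-t|^{2\alpha}+\int_t^{t'}\|g(\cdot,u)\|_{L^2}\,du\Big).
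\end{multline*}

(c) $\dcm$ is a lower semicontinuous extended metric on $\PP$.
\end{proposition}

{\it Proof.} For $c\in E$, $e\in\R^m$ and $a\in L^2([0,1];\R^m)$ put
\begin{equation}\label{f}
f(c)(e,a)_s=O_s\Big(e+\int_0^sO_r^{-1}\Pi(c_r)a_r\,dr\Big),
\end{equation}
with $O$ given by (\ref{transport}). This is a smooth map from $E$ to
${\mathbb L}(\R^m\times L^2;E)$, with all derivatives bounded on bounded sets.
If $c$ lies in $M$ and $e$ is tangent at $c_0$, then (\ref{f}) is the vector
field along $c$ with initial value $e$ and covariant derivative $\Pi(c)a$.
Since there is no torsion, the conditions on $\sigma$ say that
$c(t)=\sigma_t^\cdot$ solves
\begin{equation}\label{surface-eq}
\dot c(t)=f(c(t))\big(\dot\gamma_t,\,g(\cdot,t)\big),\qquad c(0)\equiv x_0 .
\end{equation}
With $\Pi(c(t)_0)\dot\gamma_t$ in place of $\dot\gamma_t$ this is a
differential equation on the closed submanifold $H^1([0,1];M)$ of $E$. Its
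solution has $c(t)_0=\gamma_t$, so it solves (\ref{surface-eq}). As
$|\partial_s\sigma^s_t|\le\int_0^t|g(s,u)|du$, it stays in a ball of $E$
determined by $\|g\|_{L^2}$. Thus it exists up to time $1$, and $f$ may be cut
off outside that ball.

Now regard (\ref{surface-eq}) as driven by the rough path
$(\gamma,\int_0^\cdot g(\cdot,u)du)$. Lipschitz dependence gives (a). For (b),
evaluate (\ref{euler}) at $s$ and use (\ref{f}), noting that $O_s$ is a smooth
function of $c$.

In (c), symmetry and lower semicontinuity are clear. If $\dcm(x,x')=0$ then
$x=x'$, by (a) with $g'=0$. For the triangle inequality take $\gamma_i\to x$
and $\gamma_i'\to x'$ with $d_0(\gamma_i,\gamma_i')\to\dcm(x,x')$. Take also
$\tilde\gamma_i\to x'$ and $g_i$ with $\Phi_{g_i}\tilde\gamma_i\to x''$ and
$\|g_i\|_{L^2}\to\dcm(x',x'')$. By (a), $\Phi_{g_i}\gamma_i'\to x''$, while
$d_0(\gamma_i,\Phi_{g_i}\gamma_i')\le d_0(\gamma_i,\gamma'_i)+\|g_i\|_{L^2}$.
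\hfill Q.E.D.

\bigskip

{\bf C.} We can now state the main result.

\begin{theorem}\label{main}
For $F\in L^2(\mu)$ the following are equivalent:

(i) $F\in\D^{2,1}$ and $\|dF\|\le1$ almost surely;

(ii) there is a Borel set $\Omega_0\subset\PP$ of full measure such that
$$|F(x)-F(x')|\le\dcm(x,x')\qquad\hbox{for all }x,x'\in\Omega_0 .$$
If $F$ is bounded, $\mu$-measurable and $\dcm$-Lipschitz on all of $\PP$, then
almost surely
\begin{equation}\label{slope}
\|dF\|(x)\le|\nabla F|(x):=\limsup_{\dcm(x,x')\to0}
\frac{|F(x')-F(x)|}{\dcm(x,x')} .
\end{equation}
\end{theorem}

The main point is the implication from (i) to (ii), in which one null set has
to serve for all curves. The proof occupies \S\S\ref{s-kernel}--\ref{s-proof}.

\bigskip

{\bf D.} We first draw two consequences, by arguments which are known once a
theorem of this kind is available, cf.\ \cite{DSS}, \cite{BGL}. For Borel sets
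$\Omega_1,\Omega_2$ of positive measure put
$$\dcm(\Omega_1,\Omega_2)=\sup\ \inf\{\dcm(x,x'):x\in\Omega_1',\
x'\in\Omega_2'\},$$
the supremum being over Borel sets $\Omega_i'\subset\Omega_i$ with
$\mu(\Omega_i\setminus\Omega_i')=0$. Let $(P_t)$ be the semigroup of the form
$\frac12\int\|dF\|^2d\mu$.

\begin{corollary}\label{varadhan}
For all Borel sets $\Omega_1,\Omega_2$ of positive measure,
$$\lim_{t\to0}\ t\log\int_{\Omega_1}P_t1_{\Omega_2}\,d\mu
=-\tfrac12\,\dcm(\Omega_1,\Omega_2)^2 .$$
\end{corollary}

{\it Proof.} The form is local and conservative. By \cite[Theorem 1.1]{HR} the
formula holds with $\dcm(\Omega_1,\Omega_2)$ replaced by the supremum of
$\mathop{\rm ess\,inf}_{\Omega_2}F-\mathop{\rm ess\,sup}_{\Omega_1}F$ over
bounded $F$ satisfying (i). Since (i) implies (ii), this supremum is at most
$\dcm(\Omega_1,\Omega_2)$. For the reverse inequality use
$F=\min(r,\inf_{x'\in\Omega_1'}\dcm(\cdot,x'))$ with $r\to\infty$. These
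functions are universally measurable and $1$-Lipschitz, so they satisfy (i).
\hfill Q.E.D.

\bigskip

By \cite{AE}, \cite{Hsu97} there is a constant $c_{LS}$ with
$\Ent_\mu(F^2)\le2c_{LS}\int\|dF\|^2d\mu$ for all $F\in\D^{2,1}$.

\begin{corollary}\label{talagrand}
For every probability measure $\nu$ on $\PP$,
$$\inf_\pi\int\dcm^2\,d\pi\le2c_{LS}\,\Ent(\nu\,|\,\mu),$$
where $\pi$ runs over the couplings of $\nu$ and $\mu$.
\end{corollary}

{\it Proof.} For bounded continuous $F$ let
$Q_tF(x)=\inf_{x'}\{F(x')+\dcm(x,x')^2/2t\}$. This is bounded, universally
measurable, Lipschitz in $x$, and locally Lipschitz in $t>0$ uniformly in $x$.
In any extended metric space $\partial_tQ_tF+\frac12|\nabla Q_tF|^2\le0$ for
each $x$ and almost all $t$, \cite[\S3]{AGS}. Together with (\ref{slope}) and
the logarithmic Sobolev inequality this shows that
$\frac{c_{LS}}t\log\int\exp(tQ_tF/c_{LS})\,d\mu$ has non-positive derivative.
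Its upper limit at $t=0$ is at most $\int Fd\mu$. Taking $t=1$ and using the
entropy inequality we get
$\int Q_1F\,d\nu-\int F\,d\mu\le c_{LS}\Ent(\nu|\mu)$. Now apply Kantorovich
duality to the lower semicontinuous cost $\frac12\dcm^2$. \hfill Q.E.D.

\section{A smoothing kernel and its derivative}\label{s-kernel}

{\bf A.} From now on $N$ and $L$ are powers of $2$ with $2\le L\le N/4$. Put
$$\tau=1/N,\qquad t_i=i\tau,\qquad T_j=jL\tau,\qquad
t^+=t_{i+2}\ \hbox{ for }t_i\le t<t_{i+1}.$$
Constants $C$ depend only on $M$, its embedding and $\alpha$. Constants $C_L$
may also depend on $L$. None depends on $N$.

Let $\rho$ be the distance on $M$ and $p_r$ the heat kernel of $\frac12\Delta$.
We use two estimates, for $0<r\le1$. First, there is $\rho_0>0$, less than the
injectivity radius, such that
\begin{equation}\label{near}
\log p_r+\frac{\rho^2}{2r}+\frac{\dim M}2\log r
\quad\hbox{is bounded in }C^2(\{\rho\le\rho_0\}),
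\end{equation}
uniformly in $r$; see \cite[Theorem 1.1]{Ludewig}. Secondly, on all of
$M\times M$,
\begin{equation}\label{far}
|\nabla\log p_r|\le C/r,\qquad|\nabla^2\log p_r|\le C/r^2 .
\end{equation}
For derivatives in one variable see \cite[\S5.5]{Hsu}. The bound on the mixed
derivative follows from the first bound by differentiating
$p_r=p_{r/2}*p_{r/2}$.

For paths $z$ and $y$ define
$$k(z,y)=\prod_{i=0}^{N-2}
\frac{p_\tau(y_{t_{i+1}},z_{t_{i+2}})}{p_{2\tau}(y_{t_i},z_{t_{i+2}})} .$$
Integrating out $y_{t_{N-1}},\dots,y_{t_1}$ in turn gives
$\int k(z,y)\mu(dy)=1$. Integrating out $z_{t_1},\dots,z_{t_N}$ in turn gives
$\int k(z,y)\mu(dz)=1$, since $y_0=z_0$ and at each stage the
Chapman--Kolmogorov equation produces the next denominator. Let
$\p^z=k(z,\cdot)\mu$ and
$$KG(z)=\E^zG=\int G(y)k(z,y)\,\mu(dy).$$
Then $K=K_N$ is a contraction of $L^2(\mu)$ with values in $\Cyl$. Under $\p^z$
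the path $y$ is a Brownian motion with drift $\nabla\psi_t(y_t)$, where
$$\psi_t=\log p_{t^+-t}(\,\cdot\,,z_{t^+})\ \hbox{ for }t<1-\tau,\qquad
\psi_t=0\ \hbox{ afterwards}.$$
In each step it runs the first half of a Brownian bridge towards $z_{t^+}$.
This is an intertwining of the kind studied in \cite{RP}; for related
couplings in continuous time see \cite{PS}.

\bigskip

{\bf B.} Let $\V$ be the set of adapted vector fields $V$ along the Brownian
path $y$ with $V_0=0$ and $DV/\partial t$ bounded. For $V\in\V$ and
$\phi\in\Cyl$ put
$$V^*\phi=-d\phi(V)+\phi\int_0^1\Big\langle\frac{DV_t}{\partial t}
+\tfrac12\Ric\,V_t,\ dy_t\Big\rangle ,$$
an It\^o integral in $\R^m$. Driver's formula \cite{Driver92}, \cite{ELL}
states that
\begin{equation}\label{ibp}
\int dG(V)\,\phi\,d\mu=\int G\,V^*\phi\,d\mu,\qquad G\in\D^{2,1}.
\end{equation}
For bounded measurable $G$ and $\lambda$, say that $\lambda$
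\underline{dominates the derivative} of $G$ if
$$\Big|\int G\,V^*\phi\,d\mu\Big|\le\int\lambda\,|\phi|\,\|V\|\,d\mu
\qquad\hbox{for all }V\in\V,\ \phi\in\Cyl .$$

Fix $z\in\PP$. For $t<1-\tau$ let $\rho_t=\rho(y_t,z_{t^+})$. Let
${\mathcal T}_t$ be parallel translation from $z_{t^+}$ to $y_t$ along a
minimising geodesic, chosen measurably in its end points. The holonomy of the
strip between the two paths is the isometry
$$H_t=\pt_t(y)^{-1}\,{\mathcal T}_t\,\pt_{t^+}(z)$$
of $T_{x_0}M$. With $J_j=[T_j,T_{j+1}]\cap[0,1-\tau)$ put
\begin{align*}
U&=\frac1{L\tau}\sum_{j=0}^{N/L-2}|H_{T_{j+1}}-H_{T_j}|^2,\\
Z&=\frac1\tau\sum_{j=0}^{N/L-1}\ \sup_{t\in J_j}
\big(|H_t-H_{T_j}|^2+\rho_t^4\big).
\end{align*}
Note that $U\le Z\le C\tau^{-2}$. Finally let $R=1+Z$ if
$\sup_t\rho_t\le\rho_0$, and $R=\tau^{-4}$ otherwise.

\begin{proposition}\label{derivative}
Let $v=\pt(z)h$ with $\|v\|<\infty$. There are $V\in\V$ and a continuous
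$\p^z$-martingale $S$, with $S_0=0$, such that
$$\|V\|\le(1+\sqrt U)\,\|v\|,\qquad\langle S\rangle_1\le C_LR\,\|v\|^2,$$
and such that, whenever $\lambda$ dominates the derivative of $G$,
\begin{equation}\label{dK}
\big|\,d(KG)(v)-\E^z[GS_1]\,\big|\le\E^z\big[\lambda\|V\|\big].
\end{equation}
\end{proposition}

{\it Proof.} Let $\tilde h$ be affine on each $[T_j,T_{j+1}]$, with
$\tilde h(0)=0$ and
$$\tilde h(T_{j+1})=H_{T_j}h(T_j).$$
Set $V=\pt(y)\tilde h$. The delay by one block makes $V$ adapted. Since
$\sup|h|\le\|v\|$, Minkowski's inequality gives the bound on $\|V\|$.

Write $k=k(z,\cdot)$, and let $\dot k$ be its derivative in $z$ in the
direction $v$. Define $S_1=(\dot k-V^*k)/k$. Then
$d(KG)(v)=\E^z[GS_1]+\int G\,V^*k\,d\mu$, which gives (\ref{dK}).

To identify $S_1$, let $\chi_t$ be the derivative of $\psi_t$ in $z$ in the
direction $v$, and let $\beta$ be the martingale part of $y$ under $\p^z$.
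Between grid points
$\partial_t\psi+\frac12\Delta\psi+\frac12|\nabla\psi|^2=0$. Differentiate this
in $z$ and in $y$. It\^o's formula and the Weitzenb\"ock formula then give,
between grid points,
\begin{align*}
d\,\chi_t(y_t)&=\langle\nabla\chi_t,d\beta_t\rangle,\\
d\,\langle\nabla\psi_t,V_t\rangle&=\nabla^2\psi_t(V_t,d\beta_t)
+\Big\langle\nabla\psi_t,\frac{DV_t}{\partial t}
+\tfrac12\Ric\,V_t\Big\rangle dt .
\end{align*}
Summed over the steps, the left sides give $\dot k/k$ and $dk(V)/k$. The $dt$
term cancels the contribution of the drift of $y$ to the It\^o integral in
$V^*k$. So $S_1$ is the final value of
$S_t=\int_0^t\langle\Sigma,d\beta\rangle$, where
$$\Sigma_t=\nabla\chi_t+\nabla^2\psi_t(V_t)-\frac{DV_t}{\partial t}
-\tfrac12\Ric\,V_t .$$
By (\ref{far}) we always have $\langle S\rangle_1\le C\tau^{-4}\|v\|^2$.

Suppose that $\sup\rho_t\le\rho_0$. The expansion of Jacobi fields along short
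geodesics and (\ref{near}) give, for $t<1-\tau$,
$$\nabla\chi_t+\nabla^2\psi_t(V_t)
=\frac{{\mathcal T}_tv_{t^+}-V_t}{t^+-t}
+O\Big(1+\frac{\rho_t^2}\tau\Big)\|v\| .$$
For $t\in J_j$ the vector $\tilde h(t)$ is a convex combination of
$H_{T_{j-1}}h(T_{j-1})$ and $H_{T_j}h(T_j)$, where we read $T_{-1}$ as $0$.
Hence
\begin{multline*}
|{\mathcal T}_tv_{t^+}-V_t|=|H_th(t^+)-\tilde h(t)|\\
\le\int_{T_{j-1}}^{t^+}|\dot h|\,du
+\big(|H_t-H_{T_j}|+|H_{T_j}-H_{T_{j-1}}|\big)\|v\| .
\end{multline*}
Square, divide by $\tau^2$, and integrate, using the Cauchy--Schwarz inequality
on the first term. This yields $\int_0^1|\Sigma_t|^2dt\le C_L(1+Z)\|v\|^2$.
\hfill Q.E.D.

\section{Comparison with a flat model}\label{s-model}

{\bf A.} We have to show that $U$ is small for large $L$, and that $R$ stays
bounded as $N\to\infty$. Let $B$ and $w$ be independent Brownian motions in
$\R^m$, defined for all positive times. The flat analogue of the pursuing path
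is given by $Y_0=0$ and
$$dY_t=dw_t+\frac{\Xi_t}{t^+-t}\,dt,\qquad\Xi_t=B_{t^+}-Y_t .$$
For $T_j\le t\le T_{j+1}$ consider the loop made of four pieces: $B$ from time
$T_j^+$ to time $t^+$; the segment to $Y_t$; $Y$ backwards to time $T_j$; and
the segment back to $B_{T_j^+}$. Let $\A_j(t)$ be its second level. As the loop
is closed this is an antisymmetric tensor, its area. Put
\begin{align*}
\bar U&=\frac1{L\tau}\sum_{j<N/L}|\A_j(T_{j+1})|^2,\\
\bar Z&=\frac1\tau\sum_{j<N/L}\ \sup_{T_j\le t\le T_{j+1}}
\big(|\A_j(t)|^2+|\Xi_t|^4\big).
\end{align*}

\begin{lemma}\label{ergodic}
There are finite constants $a_L$ and $b_L$ such that $\bar U\to a_L$ and
$\bar Z\to b_L$ in $L^1$ as $N\to\infty$. Moreover $a_L\to0$ as $L\to\infty$.
\end{lemma}

{\it Proof.} Use Brownian scaling to make $\tau=1$. Then $L^2\bar U$ and
$L\bar Z$ become averages over the first $N/L$ blocks. At the integers
$$\Xi_{i+1}=\tfrac12\Xi_i-\int_i^{i+1}\frac{dw_u}{i+2-u}+B_{i+3}-B_{i+2}.$$
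Extend $B$ and $w$ to negative times. This recursion then has a stationary
Gaussian solution, which is a function of their increments. Using it in place
of $\Xi$ changes $Y$ on the $j$th block by a path whose size and variation are
$O(2^{-j})$ in every $L^p$. That does not affect the limits of the averages.
For the stationary solution they exist in $L^1$, and are constant, by the
ergodic theorem.

In the stationary model $a_L=\E|L^{-1}\A_0(L)|^2$. Area is additive, so
$\A_0(L)$ is the sum of the areas of $L$ loops of one step each. These form a
stationary ergodic sequence in $L^2$. Their mean is an antisymmetric tensor
invariant under $O(m)$, so it is zero. The mean ergodic theorem gives
$a_L\to0$. \hfill Q.E.D.

\bigskip

{\bf B.} Now fix the rough path $B$, and put
$I_j=[T_j,T_{j+1}+2\tau]\cap[0,1]$. We suppose that
\begin{equation}\label{Bgood}
\|B\|_{I_j}\le1\qquad\hbox{for all }j<N/L .
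\end{equation}
By scaling, and since $\alpha<\frac12$, the probability that (\ref{Bgood})
fails is smaller than any power of $\tau$, for fixed $L$.

Say that $z\in\PP$ is \underline{$\Lambda$-modelled on $B$} if
$\|z\|_{I_j}\le\Lambda$ for all $j$, and there are $O_j\in O(m)$ with
$|O_{j+1}-O_j|\le\Lambda\tau^\alpha$ such that the following holds. With
$\Theta_j=\Pi(z_{T_j})O_j$, the numbers
$$\kappa_j=\sup_{t,t'\in I_j}\Big(|z_{t,t'}-\Theta_jB_{t,t'}|
+\tau^{-\alpha}\big|z^{(2)}_{t,t'}-\Theta_j^{\otimes2}B^{(2)}_{t,t'}\big|\Big)$$
satisfy $\sum_j\kappa_j^2\le\Lambda\tau^{4\alpha-1}$.

\begin{lemma}\label{modelled}
Assume (\ref{Bgood}) and let $x=\I(B)$.

(a) $x$ is $\Lambda$-modelled on $B$ with $\Lambda=C_L$.

(b) Let $\sigma$ be a surface with $\ell(\sigma)\le\ell$ and
$d_\alpha(\sigma^0,x)\le\tau$. Then every $\sigma^s$ is $\Lambda$-modelled on
$B$, with $\Lambda$ depending only on $M$, $\alpha$, $L$, $\ell$ and
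$\|x\|_{[0,1]}$.
\end{lemma}

{\it Proof.} For (a) take $O_j={\rm Id}$. By (\ref{euler}) on $I_j$ we have
$\kappa_j\le C_L\tau^{2\alpha}$. For (b) take $O_j=O^s_{T_j}$, so that
$\Theta_j=O^s_{T_j}\Pi(\sigma^0_{T_j})$. Apply Proposition \ref{surfaces}(b)
with $g=\frac D{\partial t}\partial_s\sigma$. Together with the estimate just
proved it gives
$$\kappa_j\le{\rm const}\Big(\tau^{2\alpha}
+\int_{I_j}\|g(\cdot,u)\|_{L^2}\,du\Big).$$
The squares of the integrals sum to at most $C_L\tau\ell^2$, and
$\tau\le\tau^{4\alpha-1}$. \hfill Q.E.D.

\bigskip

{\bf C.} In the next result $C'$ depends only on $M$, $\alpha$, $L$ and
$\Lambda$. It is important that $C$ depends on neither $L$ nor $\Lambda$, and
that $\bar U$ and $\bar Z$ do not involve $z$.

\begin{proposition}\label{comparison}
Assume (\ref{Bgood}), and let $z$ be $\Lambda$-modelled on $B$, with $N\ge C'$.
There is a process $y$ with law $\p^z$, constructed from $w$, such that outside
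an event of probability at most $C'\tau^5$
$$\sup_t\rho_t\le C'\tau^\alpha,\qquad
U\le C\bar U+C'\tau^{6\alpha-2},\qquad Z\le C\bar Z+C'\tau^{6\alpha-2}.$$
\end{proposition}

{\it Proof.} Define $W$ by $dW=O_j\,dw$ on $[T_j,T_{j+1}]$. It is a Brownian
motion, because $z$ and the $O_j$ are fixed. Let $y=x_0+\zeta+A$, where
$$d\zeta_t=\Pi(y_t)\circ dW_t,\qquad dA_t=\nabla\psi_t(y_t)\,dt .$$
This has law $\p^z$. We work on the event that, on every block
$[T_j,T_{j+1}]$, the rough path $w$ has norm at most $1$ and $\zeta$ has
oscillation at most $\tau^\alpha$. By scaling and the Burkholder inequalities
its complement has probability at most $C'\tau^5$. On this event the argument
is deterministic.

\medskip

{\it Step 1: $y$ stays close to $z$.} Suppose that $\varphi$ is c\`adl\`ag and
$d\eta=d\varphi-\eta\,dt/(t^+-t)$. Variation of constants gives, for
$t\in J_j$,
\begin{equation}\label{linear}
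|\eta_t|\le\exp\Big(-\int_{T_j}^t\frac{du}{u^+-u}\Big)|\eta_{T_j}|
+2\sup_{T_j\le u\le t}|\varphi_u-\varphi_{T_j}| .
\end{equation}
The exponential equals $2^{-L}$ at $t=T_{j+1}$. Taking $\varphi_t=B_{t^+}-w_t$
and summing a geometric series, we get $|\Xi_t|\le C'\tau^\alpha$ for
$t<1-\tau$.

The process $\xi_t=z_{t^+}-y_t$ solves the same equation with
$$\varphi_t=z_{t^+}-\zeta_t-\int_0^tr_u\,du,\qquad
r_t=\nabla\psi_t(y_t)-\frac{\xi_t}{t^+-t}.$$
By (\ref{near}), $|r_t|\le C(1+|\xi_t|^2/\tau)$ while $\rho_t\le\rho_0$. Before
the first time at which $|\xi_t|\ge\tau^{2\alpha/3}$, the integral of $|r|$
over a block is therefore at most $C'\tau^{\alpha}$. So (\ref{linear}) gives
$|\xi_t|\le C'\tau^\alpha$ up to and including that time. For large $N$ there
is thus no such time, and
\begin{equation}\label{close}
|\xi_t|\le C'\tau^\alpha,\qquad\int_{J_j}|r_t|\,dt\le C'\tau^{2\alpha},
\qquad|\dot A_t|\le C'\tau^{\alpha-1}.
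\end{equation}

\medskip

{\it Step 2: on each block $y$ is close to $\Theta_jY$.} By (\ref{close}) the
pair $(W,A)$ has rough path norm at most $C'$ on $J_j$, and
$\Pi(y_t)=\Pi(z_{T_j})+O(\tau^\alpha)$ there. Hence $\|y\|_{J_j}\le C'$, and by
(\ref{euler}) the two levels of $y$ on $J_j$ differ from those of
$\Theta_jw+A$ by at most $C'\tau^{2\alpha}$ and $C'\tau^{3\alpha}$. In
particular $\zeta-\Theta_jw$ has oscillation at most $C'\tau^{2\alpha}$ on
$J_j$.

So (\ref{linear}) applies to $\xi-\Theta_j\Xi$ on $J_j$, with a forcing term of
oscillation at most $C'(\kappa_j+\tau^{2\alpha})$. Let
$\delta_j=|\xi_{T_j}-\Theta_j\Xi_{T_j}|$. Since
$|\Theta_{j+1}-\Theta_j|\le C'\tau^\alpha$, we find
$$\delta_0\le\kappa_0,\qquad
\delta_{j+1}\le\tfrac12\delta_j+C'(\kappa_j+\tau^{2\alpha}).$$
It follows that the numbers
$e_j=\sup_{J_j}|\xi-\Theta_j\Xi|+\kappa_j+\tau^{2\alpha}$ satisfy
\begin{equation}\label{errors}
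e_j\le C'\tau^\alpha,\qquad\sum_je_j^2\le C'\tau^{4\alpha-1}.
\end{equation}
The path $A-\Theta_j(Y-w)$ has derivative $r+(\xi-\Theta_j\Xi)/(t^+-t)$, so its
variation on $J_j$ is at most $C'e_j$. Consequently the two levels of $y$ and
of $\Theta_jY$ on $J_j$ differ by at most $C'e_j$ and $C'\tau^\alpha e_j$.

\medskip

{\it Step 3: holonomy.} For $t\in J_j$ form the loop $\omega$ in $M$ which
follows $z$ from time $T_j^+$ to time $t^+$, the geodesic to $y_t$, then $y$
backwards to time $T_j$, and the geodesic back to $z_{T_j^+}$. Its holonomy is
conjugate, by an isometry, to $H_{T_j}^{-1}H_t$. Run each geodesic in time
$\tau$. Then $\omega$ is a rough path of norm at most $C'$ on an interval of
length at most $(2L+2)\tau$. Apply (\ref{euler}) to the equation
(\ref{transport}) along $\omega$, over the whole interval. The first level term
vanishes because $\omega$ is closed, so
$$|H_t-H_{T_j}|\le C\,|\omega^{(2)}|+C'\tau^{3\alpha}.$$
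Here $C$ is a bound for the coefficient $Df\,f$, and depends only on $M$.

Compare each of the four pieces of $\omega$ with the image under $\Theta_j$ of
the corresponding piece of the flat loop. They differ by at most $C'e_j$ at the
first level and $C'\tau^\alpha e_j$ at the second. For $z$ this is the
definition of $\kappa_j$, and for $y$ it is Step 2. For the geodesics it
follows from $|\xi-\Theta_j\Xi|\le e_j$, since the second levels of a geodesic
of length $\rho$ and of its chord differ by $O(\rho^3)$. All the pieces have
increments at most $C'\tau^\alpha$. Chen's relation therefore gives
$|\omega^{(2)}-\Theta_j^{\otimes2}\A_j(t)|\le C'\tau^\alpha e_j$. As
$|\Theta_j|\le1$,
$$|H_t-H_{T_j}|\le C|\A_j(t)|+C'\tau^\alpha e_j,\qquad
\rho_t^2\le C|\Xi_t|^2+C'\tau^\alpha e_j .$$
Square and sum over $j$. By (\ref{errors}) the errors contribute at most
$C'\tau^{2\alpha-1}\sum e_j^2\le C'\tau^{6\alpha-2}$ to $U$ and to $Z$.
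\hfill Q.E.D.

\bigskip

Write $\E_w$ for expectation over $w$ alone. Since $U$ and $R$ never exceed
$C\tau^{-4}$, under the hypotheses of the proposition we have
\begin{multline}\label{tails}
\E^z(U-Ca_L)_++\E^z(R-1-Cb_L)_+\\
\le C\,\E_w\big(|\bar U-a_L|+|\bar Z-b_L|\big)+C'\tau^{6\alpha-2}.
\end{multline}
Recall that $6\alpha-2>0$.

\begin{corollary}\label{identity}
For each $G\in L^2(\mu)$, $K_NG\to G$ in $L^2(\mu)$ as $N\to\infty$.
\end{corollary}

{\it Proof.} Let $G\in\Cyl$ depend only on times less than $1$. Lemma
\ref{modelled}(a) and the bound on $\rho_t$ show that $K_NG\to G$ boundedly and
in probability. Such $G$ are dense, and the $K_N$ are contractions.
\hfill Q.E.D.

\section{Exponential smoothing; proof of Theorem \ref{main}}\label{s-proof}

By truncation it is enough, in both directions, to treat bounded Borel $F$.

\bigskip

{\bf A.} \underline{Proof that (i) implies (ii).} By Lemma \ref{ergodic},
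Corollary \ref{identity} and a diagonal argument, we can let $N\to\infty$ along
a sequence with the following property. For almost every $B$, with $x=\I(B)$:
\begin{enumerate}
\item[(P1)] for each $L$, (\ref{Bgood}) holds for all large $N$, and
$$\E_w(|\bar U-a_L|+|\bar Z-b_L|)\to0;$$
\item[(P2)] for $\theta=1,e,e^2,\dots$, the functions
$F_{N,\theta}=\theta^{-1}\log K_N(e^{\theta F})$ satisfy
$F_{N,\theta}(x)\to F(x)$.
\end{enumerate}
The image under $\I$ of a Borel set of such $B$ of full measure is analytic. It
therefore contains a Borel set $\Omega_0$ with $\mu(\Omega_0)=1$.

Take $x,x'\in\Omega_0$ and $\ell$ with $\dcm(x,x')<\ell<\infty$, and choose $B$
as above with $x=\I(B)$. Fix $L$ and an integer $n\ge1$, and put
$\theta_s=e^{n-s}$. The functions $F_{N,\theta}$ are continuous. So for each
$N$ there is a surface $\sigma$ with $\ell(\sigma)\le\ell$ and
$d_\alpha(\sigma^0,x)\le\tau$, for which
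$$u(s)=F_{N,\theta_s}(\sigma^s)$$
satisfies $|u(0)-F_{N,\theta_0}(x)|\le\tau$ and
$|u(1)-F_{N,\theta_1}(x')|\le\tau$. By (P2),
$$u(1)-u(0)\longrightarrow F(x')-F(x).$$
By Lemma \ref{modelled}(b) and (P1), the left side of (\ref{tails}) at
$z=\sigma^s$ tends to $0$, uniformly in $s$. Below, $o(1)$ denotes quantities
with this property.

The function $u$ is absolutely continuous. For almost every $s$ we may apply
Proposition \ref{derivative} with $z=\sigma^s$, $v=\partial_s\sigma^s$ and
$G=e^{\theta_sF}$. By (i) and (\ref{ibp}) we can take $\lambda=\theta_sG$. Let
$\E_*$ be expectation for the probability measure $G\,\p^z/\E^zG$, and let
$\Ent_*$ be the entropy of this measure relative to $\p^z$. The derivative of
$F_{N,\theta}(z)$ in $\theta$, at $\theta_s$, is $\theta_s^{-2}\Ent_*$. As
$\theta_s'=-\theta_s$, (\ref{dK}) gives
\begin{equation}\label{uprime}
u'(s)\le\E_*\|V\|+\theta_s^{-1}\big(\E_*S_1-\Ent_*\big).
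\end{equation}
Varying the exponent so that the entropy absorbs a martingale term is a device
from the theory of dimension free Harnack inequalities \cite{Wang97},
\cite{ATW}.

The density $G/\E^zG$ is at most $\exp(2e^n\sup|F|)$, independently of $N$. So
(\ref{tails}) gives
$$\E_*\|V\|\le\big(1+\sqrt{Ca_L}+o(1)\big)\|v\| .$$
Put $c=C_L(1+Cb_L)$, with $C_L$ from Proposition \ref{derivative}. Let $S'$ be
the final value of $S$ stopped when $\langle S\rangle$ reaches $c\|v\|^2$. By
the entropy inequality,
$$\E_*S'\le\Ent_*+\log\E^ze^{S'}\le\Ent_*+\tfrac12c\|v\|^2 .$$
For the remainder, (\ref{tails}) gives
$$\E^z(S_1-S')^2=\E^z\big(\langle S\rangle_1-c\|v\|^2\big)_+=o(1)\|v\|^2,$$
so that $\E_*|S_1-S'|=o(1)\|v\|$. Insert these bounds in (\ref{uprime}),
integrate over $s$, and let $N\to\infty$:
$$F(x')-F(x)\le\big(1+\sqrt{Ca_L}\big)\,\ell+\tfrac12\,c\,e^{1-n}\ell^2 .$$
Now let $n\to\infty$, then $L\to\infty$, and then $\ell\downarrow\dcm(x,x')$.
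Since $x$ and $x'$ can be interchanged, (ii) follows. \hfill Q.E.D.

\bigskip

{\bf B.} For the converse we first obtain a derivative in a weak sense. Regard
a bounded measurable $g:[0,1]\to\R^m$ as a control independent of $s$. Let
$V^g\in\V$ be defined by $DV^g_t/\partial t=\Pi(x_t)g_t$.

\begin{lemma}\label{weak}
Let $F$ be bounded and satisfy (ii). There is a measurable map $\Psi$ from
$\PP$ to the unit ball of $L^2([0,1];\R^m)$ such that
\begin{equation}\label{weak-eq}
\int F\,V^*\phi\,d\mu=\int\phi\,\Big\langle\Psi,\frac{DV}{\partial t}
\Big\rangle_{L^2}d\mu,\qquad V\in\V,\ \phi\in\Cyl .
\end{equation}
For each $g$, almost surely,
\begin{equation}\label{weak-slope}
|\langle\Psi(x),g\rangle_{L^2}|\le\limsup_{i\to\infty}\
i\,|F(\Phi_{g/i}x)-F(x)| .
\end{equation}
\end{lemma}

{\it Proof.} Let $x=\I(B)$ and $x^\eps=\Phi_{\eps g}x$. We have
$x^\eps_t-x_t=\int_0^\eps V^g_t(x^r)\,dr$. Indeed this holds for finite energy
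paths by the definition of $\Phi$, and it extends to $\PP$ by continuity. Thus
$(\phi(x^\eps)-\phi(x))/\eps\to d\phi(V^g)$ boundedly.

Also $x^\eps_t=c(t)_1$, where $c$ solves the Stratonovich form of
(\ref{surface-eq}) with control $\eps g$. By (\ref{f}) its It\^o differential
is
$$dx^\eps_t=\Pi(x^\eps_t)\,O^1_t\,dB_t+b_t\,dt .$$
Here $b_t$ is a smooth function of $c(t)$ plus a term of order $\eps$. That
function is normal to $M$ when $c(t)$ is a constant curve, and $c(t)$ is within
$O(\eps)$ of a constant curve in $E$. So $\Pi(x_t^\eps)b_t=O(\eps)$, uniformly.
By Girsanov's theorem there is a positive density $\mathcal G_\eps$, with
$\|\mathcal G_\eps-1\|_{L^2}=O(\eps)$, under which $x^\eps$ has law $\mu$. In
particular $x^\eps\in\Omega_0$ almost surely, so
$|F(x^\eps)-F(x)|\le\eps\|g\|_{L^2}$. Moreover
\begin{equation}\label{girsanov}
\E\Big[\frac{F(x^\eps)-F(x)}\eps\,\phi(x^\eps)\,\mathcal G_\eps\Big]
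=\E\Big[F(x)\,\frac{\phi(x)-\phi(x^\eps)\mathcal G_\eps}\eps\Big].
\end{equation}
Along a subsequence of $\eps=1/i$, the quotients $(F(x^\eps)-F(x))/\eps$ and
$(1-\mathcal G_\eps)/\eps$ have weak limits $F_g(x)$ and $\delta$ in $L^2$.
Then (\ref{girsanov}) becomes
$\E[F_g\phi]=\E[F(-d\phi(V^g)+\phi\,\delta)]$. The same identity for $F=1$,
compared with (\ref{ibp}), shows that $\E\{\delta\,|\,x\}=(V^g)^*1$. Hence
$$\int F\,(V^g)^*\phi\,d\mu=\int F_g\,\phi\,d\mu .$$
It follows that $F_g$ is linear in $g$. Since $|F_g|\le\|g\|_{L^2}$ almost
surely, $F_g=\langle\Psi,g\rangle_{L^2}$ for some $\Psi$ with values in the
unit ball. Fatou's lemma gives (\ref{weak-slope}).

This proves (\ref{weak-eq}) for $V=V^g$. Next let $g$ vanish on $[0,a]$, and
let $\phi_0\in\Cyl$ depend only on times in $[0,a]$. Then $d\phi_0(V^g)=0$, so
$(\phi_0V^g)^*\phi=(V^g)^*(\phi_0\phi)$, and (\ref{weak-eq}) holds for
$\phi_0V^g$. The processes $\phi_0g$ span a dense subspace of the square
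integrable adapted $\R^m$-valued processes. Both sides of (\ref{weak-eq}) are
continuous in $DV/\partial t$ for that norm, so it holds for all $V\in\V$.
\hfill Q.E.D.

\bigskip

{\bf C.} \underline{Proof that (ii) implies (i), and of (\ref{slope}).} By
Lemma \ref{weak} the constant $1$ dominates the derivative of $F$. Take $L=2$.
Proposition \ref{derivative} gives
$$\|d(K_NF)\|^2(z)\le C\,(1+\sup|F|^2)\ \E^z(1+U+R).$$
Put $z=\I(B)$ and integrate over $B$. Where (\ref{Bgood}) holds, use Lemma
\ref{modelled}(a), (\ref{tails}) and Lemma \ref{ergodic}. The complementary
event has probability $O(\tau^5)$, and on it we use $U+R\le C\tau^{-4}$. This
shows that the cylindrical functions $K_NF$ are bounded in $\D^{2,1}$. They
converge to $F$ in $L^2(\mu)$, so $F\in\D^{2,1}$.

Comparing (\ref{ibp}) with (\ref{weak-eq}) gives
$dF(V^g)=\langle\Psi,g\rangle_{L^2}$ almost surely. Let $g$ run through a
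countable set of bounded functions which is dense in the unit ball of $L^2$. At
every path the vectors $V^g$ are then dense in the unit ball of the norm
(\ref{norm}). Therefore $\|dF\|\le1$ almost surely.

Finally, let $F$ be bounded, $\mu$-measurable and Lipschitz on all of $\PP$.
After scaling, the above applies to it. Since
$\dcm(x,\Phi_{g/i}x)\le\|g\|_{L^2}/i$, the right side of (\ref{weak-slope}) is
at most $|\nabla F|(x)\,\|g\|_{L^2}$. This proves (\ref{slope}).
\hfill Q.E.D.

\bigskip

\underline{Remark:} The proof that (ii) implies (i) used the Lipschitz
condition only along the flows $\Phi_{\eps g}$, with $g$ independent of $s$. So
the equivalence of (i) and (ii) remains true for any distance $d'\ge\dcm$ with
$d'(x,\Phi_gx)\le\|g\|_{L^2}$ for those $g$. In particular it holds if one only
allows curves made of finitely many pieces of such flows.

\end{document}
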